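\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bd}{\partial}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title{Singular intersection homology for multiperversities and generalized homology theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We use singular simplices to attach intersection homology groups to every generalized homology theory and every set of perversities. We prove that these groups are topological invariants of CS sets, and so of topological pseudomanifolds and polyhedra. For ordinary homology this settles a question of Friedman and Kalai. For other theories it gives invariant intersection versions of bordism, connective $K$-theory, and stable homotopy. We also give a simplicial formula for the groups and prove a converse: on compact polyhedra, the only invariant versions of ordinary homology obtained by bounding the dimensions in which simplices meet the skeleta are those given by sets of perversities.
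\end{abstract}

\tableofcontents

\section{Introduction}

Intersection homology is defined by limiting the dimensions in which chains may meet the strata of a space, and yet it does not depend on the strata. This paper has two goals, both concerned with how far that phenomenon extends.

The first is to find all of the limits that lead to topological invariants. Friedman and Kalai \cite{FK} proposed replacing the single perversity of the usual theory by a set of perversities, a \emph{multiperversity}, and letting each simplex obey any one member of the set. They left open whether the resulting groups are independent of the stratification. We prove that they are, on every CS set. We also prove that the list stops there. On compact polyhedra, any set of dimension bounds whose homology is unaffected by refining the stratification gives the same groups as a multiperversity.

The second goal is to replace ordinary homology by an arbitrary generalized homology theory. We define the corresponding groups for any filtered space, using only its singular simplices. One argument then proves topological invariance for all homology theories and all multiperversities together.

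\subsection{Background}

Goresky and MacPherson introduced intersection homology for PL pseudomanifolds in \cite{GM1} and proved its topological invariance in \cite{GM2}, by characterizing the Deligne sheaf axiomatically. King \cite{Ki} gave a definition by singular chains and a proof of invariance for CS sets that avoids sheaves. Friedman \cite{F1} developed the singular theory further. He treated local coefficients, superperversities, and locally finite chains, and he identified the resulting groups with the hypercohomology of the Deligne sheaf on topological pseudomanifolds. Invariance theorems have since been obtained for Quinn's weakly stratified sets \cite{Qu}, for perversities that vary with the stratum \cite{CST}, and for torsion sensitive coefficients \cite{F3}. In all of these, a single perversity governs all the simplices of a chain.

For one perversity, the computation at a cone point splits into two cases. Below a critical degree chains cannot reach the vertex, and above it every cycle can be coned off. For a multiperversity there is a range of degrees in which some simplices of a cycle may be coned and others may not. Nor can the groups of \cite{FK} be assembled from the ordinary ones by a Mayer--Vietoris sequence in the perversities (Example \ref{E: no MV}).

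We get around this by computing the \emph{relative} group at the vertex. Close to the vertex, only those perversities occur that permit a simplex to touch it. It follows that the relative group is the image of a map between the groups of the link for two smaller multiperversities. Thus an induction can be run on all multiperversities at once. The outline of that induction, a comparison with the intrinsic stratification, is King's.

The search for intersection versions of bordism, $K$-theory, and homotopy goes back to the problem list of Goresky and MacPherson in \cite[Ch.~IX]{Bo}. Other approaches to it include Gajer's simplicial sets of allowable simplices \cite{Ga} and Banagl's intersection spaces \cite{Ba}. The work closest to ours is that of Rourke and Sanderson \cite{RS}. Following \cite{GM1}, they write intersection homology as the image of a map between the ordinary homology groups of two subcomplexes of a barycentric subdivision. They prove invariance in the PL setting by ``homology general position'' and relate this to the open problem of defining generalized intersection homology. The idea of using such an image as the definition is taken from these papers.

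In summary, we prove the following.
\begin{itemize}
\item For every spectrum $E$ and multiperversity $M$, the groups $I^ME_*(X)$ are topological invariants of a CS set $X$ (Theorem \ref{T: invariance}). For ordinary homology they are the groups of Friedman and Kalai. For connective $E$ and nonempty $M$ they equal $E_*(X)$ on manifolds.
\item For a finite simplicial complex, they can be computed from two explicit subcomplexes of its barycentric subdivision (Theorem \ref{T: simplicial}).
\item On compact polyhedra, multiperversities account for all invariant conditions on the dimensions of intersection with the skeleta (Theorem \ref{T: converse}).
\end{itemize}
We do not obtain Poincar\'e duality for the new groups, and we do not claim that they compute the homology of small resolutions. So the problem of generalized intersection homology is answered here only as regards topological invariance.

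\subsection{Outline}

Section \ref{S: simplices}, \textbf{Simplices}, sets up the theory for arbitrary filtered spaces and arbitrary dimension bounds. Sections \ref{S: spaces} and \ref{S: groups} contain the definitions. In Section \ref{S: subdivision} we represent classes by polyhedra. Section \ref{S: excision} contains the key result, a form of excision that shrinks the space and the set of bounds at the same time. Section \ref{S: compute} uses it to compute the groups of cones.

Section \ref{S: invariance}, \textbf{Invariance}, contains the main theorems. We prove topological invariance in Section \ref{S: independence}, the simplicial formula in Section \ref{S: PL}, and the converse in Section \ref{S: converse}.

\section{Simplices}\label{S: simplices}

\subsection{Filtered spaces and CS sets}\label{S: spaces}

A \emph{filtered space} of formal dimension $n$ is a Hausdorff space $X$ with closed subspaces
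\[
X=X^n\supset X^{n-1}\supset\cdots\supset X^{-1}=\emptyset .
\]
We put $X^j=\emptyset$ for all $j<0$. The set $X^{n-k}-X^{n-k-1}$ is a \emph{stratum}, and its points have \emph{codimension} $k$. Only the codimensions of points will enter our definitions.

Subspaces, and products with manifolds, are filtered so that points keep their codimensions. Let $L$ be compact of formal dimension $c-1$, possibly empty. In the open cone $cL$ the vertex $v$ has codimension $c$, and $cL-v=L\times(0,1)$. A map or homotopy is \emph{stratum-preserving} if it preserves codimension.

A filtered space is a \emph{CS set} \cite{Si,Ki} if each $X^j-X^{j-1}$ is a $j$-manifold or empty, and each point $x$ of codimension $c$ has a \emph{distinguished neighborhood}. This is an open neighborhood with a stratum-preserving homeomorphism to some $\R^{n-c}\times cL$, taking $x$ to $(0,v)$. Topological stratified pseudomanifolds are CS sets. So is a finite simplicial complex filtered by its skeleta.

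Let $X'$ be a second filtration of the same space, of the same formal dimension. It is a \emph{coarsening} of $X$ if, on each connected component of each stratum of $X$, the codimension in $X'$ is constant and at most the codimension in $X$. We will need one fact about CS sets, the existence of the intrinsic filtration \cite{Ha,Ki}; see also \cite[\S 2.10]{F2}.

\begin{theorem}\label{T: intrinsic}
Every CS set $X$ has a coarsening $X^*$ that is a CS set and that depends only on the underlying space and the formal dimension.
\end{theorem}

\subsection{Intersection homology}\label{S: groups}

Let $\N=\{0,1,2,\dots\}$. A \emph{bound} is a function $q:\N\to\Z$ with $q(0)=0$ and $q(k+1)\le q(k)+1$. A \emph{perversity} is a nondecreasing bound. This includes the traditional perversities, for which $p(2)=0$, as well as superperversities. An \emph{incidence condition} is any set $Q$ of bounds, and a \emph{multiperversity} is any set of perversities.

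Let $i\in\Z$. A singular simplex $\sigma:\Delta^j\to X$ is \emph{$(q,i)$-allowable} if, for every $k\ge0$,
\[
\sigma^{-1}(X^{n-k})\ \text{ lies in the skeleton of $\Delta^j$ of dimension }\ i-k+q(k).
\]
Skeleta of negative dimension are empty, and the case $k=0$ says that $j\le i$. The simplex is \emph{$(Q,i)$-allowable} if it is $(q,i)$-allowable for some $q\in Q$, which may depend on $\sigma$.

The inequality in the definition of a bound is no restriction. Because the skeleta of $X$ are nested, any function $q$ allows the same simplices as $k\mapsto\min_{l\le k}(q(l)+k-l)$. The inequality says that $i-k+q(k)$ is nonincreasing in $k$. So for $j=i$ our condition agrees with the one imposed stratum by stratum in \cite{Ki,F1}.

Faces of $(Q,i)$-allowable simplices are $(Q,i)$-allowable. These simplices therefore form a semi-simplicial subset $S_i^QX$ of the singular complex, which we identify with its realization. We have $S_i^QX\subset S_{i+1}^QX$, and $S^Q_iX=\emptyset$ for $i<0$.

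Let $E$ be any spectrum and $E_*$ its unreduced homology theory. For $U\subset X$ open, define
\begin{equation}\label{E: def}
I^QE_i(X,U)=\im\Bigl(E_i(S^Q_iX,S^Q_{i-1}U)\longrightarrow E_i(S^Q_{i+1}X,S^Q_iU)\Bigr),
\end{equation}
and let $I^QE_i(X)=I^QE_i(X,\emptyset)$. When $E$ is fixed we write $I^Q_i$ for $I^QE_i$. We write $\tilde I^Q_i(X)$ for the kernel of the augmentation $I^Q_i(X)\to E_i(\pt)$.

These groups commute with directed unions of open sets. They are natural for inclusions $Q\subset Q'$ and for maps that do not increase codimension. In particular a coarsening gives a map $I^Q_*(X)\to I^Q_*(X')$.

Suppose that $E=H$ is ordinary homology. Since $S_i^QX$ has dimension at most $i$, the group $H_i(S^Q_iX)$ consists of the $i$-cycles made of allowable simplices. Such a cycle dies in $S_{i+1}^QX$ exactly when it bounds a chain of allowable $(i+1)$-simplices. Hence $I^QH_*(X)$ is the homology of the complex of allowable chains with allowable boundary. For a multiperversity this is the theory of \cite{FK}, and for a single perversity it is King's.

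\begin{lemma}\label{L: exact}
There is a natural exact sequence
\[
\cdots\to I^Q_i(U)\to I^Q_i(X)\to I^Q_i(X,U)\xrightarrow{\ \bd\ } I^Q_{i-1}(U)\to\cdots.
\]
The same holds for the groups defined by \eqref{E: def} from any increasing sequence of CW pairs $(B_i,A_i)$ in place of $(S_i^QX,S_i^QU)$.
\end{lemma}
\begin{proof}
The maps are restrictions of the usual ones, and consecutive maps compose to zero. If $b\in E_i(B_i)$ dies in $E_i(B_{i+1},A_i)$, then its image in $E_i(B_{i+1})$ comes from $E_i(A_i)$. If $a\in E_{i-1}(A_{i-1})$ dies in $E_{i-1}(B_i)$, then it is the boundary of an element of $E_i(B_i,A_{i-1})$. Finally, let $\gamma\in E_i(B_i,A_{i-1})$, and suppose that $\bd\gamma$ dies in $E_{i-1}(A_i)$. Then the image of $\gamma$ in $E_i(B_i,A_i)$ comes from $E_i(B_i)$, and hence so does its image in $E_i(B_{i+1},A_i)$.
\end{proof}

\subsection{Subdivision}\label{S: subdivision}

A simplex $\delta$ that is affinely embedded in a convex polytope meets each face of the polytope in a face of $\delta$. This has three consequences for a $(q,i)$-allowable simplex $\sigma:\Delta\to X$.
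\begin{enumerate}
\item[(i)] If $\delta\subset\Delta$, then $\sigma|\delta$ is $(q,i)$-allowable.
\item[(ii)] If $h:\Delta\times[0,1]\to X$ is a stratum-preserving homotopy of $\sigma$ and $\delta\subset\Delta\times[0,1]$, then $h|\delta$ is $(q,i+1)$-allowable.
\item[(iii)] If $\delta$ lies in a level set of an affine function on $\Delta$, and that level set contains no vertex, then $\sigma|\delta$ is $(q,i-1)$-allowable.
\end{enumerate}

A \emph{$(Q,i)$-pair over $(X,U)$} is a compact polyhedral pair $(P,P_0)$ with a continuous map $f:(P,P_0)\to(X,U)$, such that in some triangulation the simplices of $P$ are $(Q,i)$-allowable and those of $P_0$ are $(Q,i-1)$-allowable. We call such a triangulation \emph{allowable}. By (i), its subdivisions are allowable too.

An ordering of the vertices of an allowable triangulation gives a map $(P,P_0)\to(S^Q_iX,S^Q_{i-1}U)$. So each $\alpha\in E_i(P,P_0)$ determines a class $[\alpha]\in I^Q_i(X,U)$.

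\begin{lemma}\label{L: polyhedra}
\begin{enumerate}
\item The class $[\alpha]$ does not depend on the ordered allowable triangulation. It is unchanged by a stratum-preserving homotopy of $f$ through maps of pairs.
\item Every element of $I^Q_i(X,U)$ has the form $[\alpha]$.
\item We have $[\alpha]=0$ if and only if $(P,P_0)$ is contained in a $(Q,i+1)$-pair $(R,R_0)$ over $(X,U)$ such that $\alpha$ maps to zero in $E_i(R,R_0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two triangulations have a common subdivision, so for the first statement we compare a triangulation $T$ with a subdivision $T'$. As in the prism construction of \cite{F1}, triangulate $P\times[0,1]$ with $T$ at one end and $T'$ at the other, by starring the prisms $\tau\times[0,1]$, $\tau\in T$, in order of increasing dimension. Extend the two vertex orderings. By (ii), we obtain a map
\[
(P,P_0)\times[0,1]\to(S^Q_{i+1}X,S^Q_iU),
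\]
which is the homotopy we need. The same map proves invariance under stratum-preserving homotopy.

Every class comes from a finite semi-simplicial pair in $(S^Q_iX,S^Q_{i-1}U)$. Two barycentric subdivisions turn it into a simplicial pair. The same prism construction shows that this does not change the class, which proves the second statement.

For the third, suppose that $(R,R_0)$ is given. Triangulate it so that the triangulation is allowable for both pairs. Then the map from $(P,P_0)$ to $(S^Q_{i+1}X,S^Q_iU)$ extends over $(R,R_0)$, so $[\alpha]=0$. Conversely, if $[\alpha]=0$, then $\alpha$ dies in a finite subcomplex pair of $(S^Q_{i+1}X,S^Q_iU)$ containing the image of $(P,P_0)$. Take $(R,R_0)$ to be the mapping cylinder of the map to this pair. It is a finite semi-simplicial pair, hence a polyhedral one, and it is allowable by (ii).
\end{proof}

In particular, stratum-preserving homotopy equivalences induce isomorphisms on $I^Q_*$.

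\subsection{Excision}\label{S: excision}

For $c\ge0$, let
\[
Q_i(c)=\{q\in Q:\ i-c+q(c)\ge0\}.
\]
These are the bounds under which an allowable simplex in degree $i$ may touch a point of codimension $c$. They increase with $i$.

\begin{proposition}\label{P: excision}
Let $A\subset X^{n-c}$ be closed in $X$, let $V$ be an open neighborhood of $A$, and write $Q_i=Q_i(c)$. Then
\begin{enumerate}
\item $I^{Q_i}_i(V,V-A)\to I^Q_i(X,X-A)$ is surjective;
\item $I^{Q_{i+1}}_i(V,V-A)\to I^Q_i(X,X-A)$ is an isomorphism.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $(P,P_0,f)$ be a $(Q,i)$-pair over $(X,X-A)$, and let $C=f^{-1}(A)$. Choose an allowable triangulation so fine that each simplex meeting $C$ is disjoint from $P_0$ and maps into $V$. Let $P_1$ be the union of the simplices meeting $C$. It is a neighborhood of $C$. Each of these simplices is $(q,i)$-allowable for some $q\in Q$, and since the simplex meets $f^{-1}(X^{n-c})$, this $q$ lies in $Q_i$. So every simplex of $P_1$ is $(Q_i,i)$-allowable.

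Subdivide until no simplex meets both $C$ and the closure of $P-P_1$. Let $t:P\to[0,1]$ be linear on simplices, equal to $0$ at the vertices of simplices that meet $C$, and equal to $1$ at the other vertices. Put
\[
P'=t^{-1}[0,\tfrac12],\qquad P_0'=t^{-1}(\tfrac12),\qquad P''=t^{-1}[\tfrac12,1].
\]
Then $P'\subset P_1$. By (i) and (iii), $(P',P_0')$ is a $(Q_i,i)$-pair over $(V,V-A)$. The polyhedron $P''$ contains $P_0$ and maps into $X-A$.

Given $\alpha\in E_i(P,P_0)$, let $\alpha'$ be its image in $E_i(P,P'')\cong E_i(P',P'_0)$. Take a subdivision in which all of these sets are subcomplexes. It gives a map $(P,P'')\to(S^Q_{i+1}X,S^Q_i(X-A))$, through which both classes factor. Hence $[\alpha]=[\alpha']$ in $I^Q_i(X,X-A)$. This proves the first statement, and also surjectivity in the second.

For injectivity, let $(P,P_0)$ be a $(Q_{i+1},i)$-pair over $(V,V-A)$. Suppose that $\alpha\in E_i(P,P_0)$ dies in a $(Q,i+1)$-pair $(R,R_0)$ over $(X,X-A)$. Cut $R$ as above into $R'$ and $R''$, using a triangulation that contains $(P,P_0)$ and is allowable for both pairs. Then $(R',R_0')$ is a $(Q_{i+1},i+1)$-pair over $(V,V-A)$.

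The same function $t$ cuts $P$ into $P'=P\cap R'$ and $P''=P\cap R''$. The argument just given, applied in $V$ to the condition $Q_{i+1}$, shows that $[\alpha]=[\alpha']$ in $I_i^{Q_{i+1}}(V,V-A)$. Since $R_0\subset R''$, the element $\alpha'$ dies in $E_i(R',R_0')\cong E_i(R,R'')$. So $[\alpha']=0$ by Lemma \ref{L: polyhedra}.
\end{proof}

Taking $c=0$ gives ordinary excision: if $U$ and $V$ are open and cover $X$, then $I^Q_*(V,U\cap V)\cong I^Q_*(X,U)$. Together with Lemma \ref{L: exact}, this yields Mayer--Vietoris sequences and exact sequences of triples for open sets, by the formal arguments of \cite[Ch.~I]{ES}. All of these are natural in $Q$ and under coarsening.

\subsection{Computations}\label{S: compute}

\begin{lemma}\label{L: suspension}
For a point $y$ of a filtered space $Y$, there is an isomorphism, natural in $Q$,
\[
I^Q_{i+m}\bigl(\R^m\times Y,\ \R^m\times Y-(0,y)\bigr)\cong I^Q_i(Y,Y-y).
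\]
\end{lemma}
\begin{proof}
By iteration we may take $m=1$. Let $A$ and $B$ be the complements in $\R\times Y$ of $[0,\infty)\times y$ and $(-\infty,0]\times y$. Their inclusions into $\R\times Y$ are stratum-preserving homotopy equivalences. The sequence of the triple $(\R\times Y,A\cup B,A)$ and excision give
\[
I^Q_{i+1}(\R\times Y,A\cup B)\cong I^Q_i(A\cup B,A)\cong I^Q_i(B,A\cap B).
\]
Since $A\cap B=\R\times(Y-y)$, the last group is $I^Q_i(Y,Y-y)$.
\end{proof}

We will need a cone formula for spaces that are cones only in a weak sense. Call a filtered space $Z$ \emph{star-shaped} at $v$ if there is a map $h:Z\times[0,1]\to Z$ such that $h(z,1)=z$, $h(z,0)=v$, and $h(z,t)$ has the codimension of $z$ for $t>0$. Since skeleta are closed, no point of $Z$ then has larger codimension than $v$.

\begin{lemma}\label{L: coning}
Let $Z$ be star-shaped at a point of codimension at most $c$. If $Q=Q_{j+1}(c)$, then $\tilde I^Q_j(Z)=0$.
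\end{lemma}
\begin{proof}
Use $h$ to cone off a $(q,j)$-allowable simplex. For $k\le c$, the preimage of the codimension $k$ skeleton lies in the cone on the $(j-k+q(k))$-skeleton of the simplex. That cone has dimension at most $j+1-k+q(k)$. This remains true when the cone is just the new vertex, because
\[
j+1-k+q(k)\ge j+1-c+q(c)\ge0 .
\]
For $k>c$ the preimage is empty. So the coned simplex is $(q,j+1)$-allowable. Coning commutes with faces, and therefore $S_j^QZ\to S^Q_{j+1}Z$ is null-homotopic.
\end{proof}

Call $(Z,v)$ \emph{$c$-local} if, for all multiperversities $M$ and all $i$, the map
\[
I_i^{N}(Z,Z-v)\to I^M_i(Z,Z-v)
\]
is surjective for $N=M_i(c)$ and bijective for $N=M_{i+1}(c)$. If $v$ has codimension $c$, then Proposition \ref{P: excision} gives these two properties for every incidence condition.

\begin{proposition}\label{P: cone}
Let $Z$ be star-shaped at a point $v$ of codimension at most $c$, and suppose that $U=Z-v$ is nonempty. Assume either that $v$ has codimension exactly $c$, or that $(Z,v)$ is $c$-local and $Q$ is a multiperversity. Write $Q_i=Q_i(c)$. Then the maps
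\[
I^Q_i(Z,U)\xleftarrow{\ \cong\ }I_i^{Q_{i+1}}(Z,U)\xrightarrow{\ \bd\ }I^{Q_{i+1}}_{i-1}(U)
\]
give an isomorphism
\[
I^Q_i(Z,U)\cong\im\Bigl(\tilde I^{Q_i}_{i-1}(U)\to\tilde I^{Q_{i+1}}_{i-1}(U)\Bigr).
\]
\end{proposition}
\begin{proof}
By Lemma \ref{L: coning}, $I_i^{Q_{i+1}}(Z)$ injects into $E_i(\pt)$. If it is nonzero, then $Z$ has an allowable $0$-simplex. So does $U$, because $v$ has the largest codimension. Thus $I_i^{Q_{i+1}}(U)\to I_i^{Q_{i+1}}(Z)$ is onto, and the displayed map $\bd$ is injective.

By hypothesis, $I_i^{Q_i}(Z,U)$ maps onto $I^{Q_{i+1}}_i(Z,U)$. By Lemma \ref{L: coning} again, $\tilde I^{Q_i}_{i-1}(Z)=0$, so the boundary map takes $I_i^{Q_i}(Z,U)$ onto $\tilde I^{Q_i}_{i-1}(U)$. This identifies the image of $\bd$.
\end{proof}

For a single perversity $p$ and nonempty $L$, we recover the familiar formula: $I^p_j(cL)\cong I^p_j(L)$ for $j<c-1-p(c)$, and $\tilde I^p_j(cL)=0$ otherwise.

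\begin{example}\label{E: no MV}
One might expect a Mayer--Vietoris sequence relating $\{p,q\}$ to $p$, $q$, and $r=\min(p,q)$. There is none in general.

Let $L$ be the $5$-dimensional pseudomanifold obtained by gluing $T^2\times\bar cT^2$ to $\bar cT^4$ along $T^4$, where $\bar c$ denotes the closed cone. Its singular strata have codimensions $3$ and $5$. Let $X=cL$. Take traditional perversities whose values at $3,4,5,6$ are
\[
p=(1,1,1,2),\qquad q=(0,1,2,2).
\]
Let $z\in H_2(T^2\times T^2)$ be the product of a coordinate circle from each factor. The cone formula and Mayer--Vietoris show that $z$ is nonzero in $I^rH_2(X)$. It dies in $I^pH_2(X)$, at the stratum of codimension $3$, and in $I^qH_2(X)$, at the stratum of codimension $5$. But $I^{\{p,q\}}H_3(X)=0$ by Lemma \ref{L: coning}. So no sequence
\[
I^{\{p,q\}}H_3(X)\to I^rH_2(X)\to I^pH_2(X)\oplus I^qH_2(X)
\]
can be exact.
\end{example}

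\section{Invariance}\label{S: invariance}

\subsection{Independence of the stratification}\label{S: independence}

\begin{theorem}\label{T: invariance}
Let $E$ be a spectrum and $M$ a multiperversity. If $X$ is a CS set and $X'$ is a coarsening that is also a CS set, then
\[
I^ME_*(X)\to I^ME_*(X')
\]
is an isomorphism. Consequently $I^ME_*(X)$ depends only on the underlying space and the formal dimension, and a homeomorphism between CS sets of the same formal dimension induces an isomorphism of these groups.
\end{theorem}
\begin{proof}
The last sentence follows by taking $X'=X^*$ in Theorem \ref{T: intrinsic}.

Call an open set $O\subset X$ \emph{good} if $I^M_*(O)\to I^M_*(O')$ is an isomorphism for \emph{every} multiperversity $M$, where $O'$ carries the filtration of $X'$. Directed unions of good sets are good. If $O_1$, $O_2$, and $O_1\cap O_2$ are good, then so is $O_1\cup O_2$, by Mayer--Vietoris.

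Let $U_c=X-X^{n-c}$. We prove by induction on $c$ that all open subsets of $U_c$ are good. We have $U_0=\emptyset$ and $U_{n+1}=X$. Assume the statement for $c$, and let $N=\R^{n-c}\times cL$ be a distinguished neighborhood of a point $x=(0,v)$ of codimension $c$.

\smallskip
\emph{Step 1: $N$ is good.} The codimension in $X'$ is constant on components of strata of $X$. So it is constant along the factor $\R^{n-c}$ and along the open rays of the cone. Hence $N'=\R^{n-c}\times Z$, where $Z$ is the space $cL$ with another filtration, and $Z$ is star-shaped at $v$. Let $c'\le c$ be the codimension of $x$ in $X'$.

If $L$ is empty, then $N=\R^{n-c}$ is open in a stratum of $X'$. So $c'=c$ by invariance of dimension, and $N'=N$. Assume from now on that $L\ne\emptyset$.

We claim that $(Z,v)$ is $c$-local. Choose a distinguished neighborhood $\R^{n-c'}\times cL'$ of $x$ in $X'$, with vertex $v'$, and put $j=i+c'-c$. Applying Lemma \ref{L: suspension} and excision to both neighborhoods gives isomorphisms, natural in $M$,
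\begin{equation}\label{E: shift}
I^M_i(Z,Z-v)\cong I^M_{i+n-c}(X',X'-x)\cong I^M_j(cL',cL'-v').
\end{equation}
Perversities are nondecreasing, so
\[
j-c'+p(c')=i-c+p(c')\le i-c+p(c).
\]
Therefore
\[
M_j(c')\subset M_i(c)\subset M\qquad\text{and}\qquad M_{j+1}(c')\subset M_{i+1}(c)\subset M .
\]
Apply Proposition \ref{P: excision} to the last group in \eqref{E: shift}. The group for $M_j(c')$ maps onto the group for $M$, and hence so does the group for $M_i(c)$. The group for $M_{j+1}(c')$ maps isomorphically to the group for $M$. By the same proposition applied to $M_{i+1}(c)$, it also maps isomorphically to the group for $M_{i+1}(c)$. So the groups for $M_{i+1}(c)$ and $M$ agree, and the claim is proved.

Proposition \ref{P: cone} now applies to both $cL$ and $Z$, with the same $c$. The set $\R^{n-c}\times(cL-v)$ lies in $U_c$, so it is good. By homotopy invariance, the map $cL-v\to Z-v$ induces isomorphisms for every multiperversity, in particular for $M_i(c)$ and $M_{i+1}(c)$. These isomorphisms commute with the augmentations. Proposition \ref{P: cone} then shows that
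\[
I^M_*(cL,cL-v)\to I^M_*(Z,Z-v)
\]
is an isomorphism. By the five lemma, so is $I^M_*(cL)\to I^M_*(Z)$. Thus $N$ is good.

\smallskip
\emph{Step 2: every open $O\subset N$ is good.} Call a \emph{box} the product of an open rectangle in $\R^{n-c}$ with an open subcone of $cL$ of some radius. Boxes are distinguished neighborhoods, so they are good by Step 1. An intersection of two boxes is a box or empty. By induction on their number, finite unions of boxes are good, and hence so are all unions of boxes.

Let $O_1$ be the union of the boxes contained in $O$. Since $L$ is compact, $O_1$ contains $O\cap(\R^{n-c}\times v)$. So $O=O_1\cup(O\cap U_c)$. The sets $O\cap U_c$ and $O_1\cap U_c$ are good by the inductive hypothesis, and therefore $O$ is good.

\smallskip
\emph{Step 3: every open subset of $U_{c+1}$ is good.} The property of having only good open subsets passes to finite unions, and then to arbitrary unions. The set $U_{c+1}$ is the union of $U_c$ and of neighborhoods $N$ as above, each of which has this property.
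\end{proof}

\begin{corollary}
Let $E$ be connective and $M$ nonempty. If $X$ is a topological $n$-manifold with any CS filtration of formal dimension $n$, then $I^ME_*(X)\cong E_*(X)$.
\end{corollary}
\begin{proof}
We may use the trivial filtration, for which $S_i^MX$ is the $i$-skeleton of the singular complex. Connectivity implies that $E_i$ of the $i$-skeleton maps onto $E_i(X)$, and that $E_i$ of the $(i+1)$-skeleton maps isomorphically to it.
\end{proof}

\begin{remark}
Since $E$ is arbitrary, the theorem is a stable general position statement. Let $P$ be a finite complex, and let $E$ be the $i$-fold suspension of the Spanier--Whitehead dual of $P_+$. We find that for any map $P\to S^M_iX'$ there is a stable map $P_+\to(S^M_iX)_+$ with the same stable composite to $(S^M_{i+1}X')_+$.

Unstably, invariance fails. Let $X$ be the double suspension of the Poincar\'e homology sphere, filtered by the suspension circle. It is homeomorphic to $S^5$ \cite{Ca}. For the zero perversity, allowable simplices in degrees $1$ and $2$ miss the circle. So the image of $\pi_1S_1X\to\pi_1S_2X$ is the binary icosahedral group, while for the trivial filtration it is trivial.
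\end{remark}

\begin{remark}
For superperversities and ordinary homology, our groups are King's groups with constant coefficients. They differ from the groups of \cite{F1} with coefficients $\mathcal G_0$, which depend on the choice of singular set.
\end{remark}

\subsection{Calculation on polyhedra}\label{S: PL}

Let $K$ be a finite simplicial complex of dimension at most $n$, filtered by its skeleta with formal dimension $n$. Let $K^Q_i$ be the subcomplex of its barycentric subdivision formed by the $(Q,i)$-allowable simplices. Explicitly, a flag of simplices of $K$ belongs to $K^Q_i$ if there is a $q\in Q$ such that, for every $k$, the number of its members of dimension at most $n-k$ is either zero or at most $i-k+q(k)+1$. Ordering barycenters by dimension, we have $K^Q_i\subset S^Q_i|K|$.

\begin{theorem}\label{T: simplicial}
For every incidence condition $Q$ and every spectrum $E$, the map
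\[
\im\bigl(E_i(K^Q_i)\to E_i(K^Q_{i+1})\bigr)\longrightarrow I^QE_i(|K|)
\]
is an isomorphism. In particular, if $Q$ is a multiperversity, the group on the left depends only on $n$ and the homeomorphism type of $|K|$.
\end{theorem}
\begin{proof}
Let $V\subset|K|$ be an open set that is a union of open simplices. Let $V^Q_i$ be the full subcomplex of $K^Q_i$ on the barycenters lying in $V$. Define groups $J^Q_i$ by using these complexes in \eqref{E: def}. Lemma \ref{L: exact} applies to them. We prove that $J^Q_*(V)\to I^Q_*(V)$ is an isomorphism for all $Q$, by induction on the number of simplices in $V$.

Let $\sigma$ be an open simplex of least dimension in $V$, with barycenter $\hat\sigma$ and codimension $c$. Let $O$ be its open star, and put $W=V-\sigma$ and $\Lambda=O-\sigma$. The inductive hypothesis applies to $W$ and $\Lambda$. By the five lemma it suffices to compare the groups of the pair $(V,W)$.

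Write $Q_i=Q_i(c)$. For a flag $\rho$ in $\Lambda$, possibly empty, the join $\hat\sigma*\rho$ is $(q,i)$-allowable exactly when $q\in Q_i$ and $\rho$ is $(q,i-1)$-allowable. Put $D_i=\Lambda^{Q_i}_{i-1}$. Let $C_i=\hat\sigma*D_i$ if $Q_i\neq\emptyset$, and let $C_i=\emptyset$ otherwise. Then
\[
V^Q_i=W^Q_i\cup C_i,\qquad W_i^Q\cap C_i=D_i\subset W^Q_{i-1}.
\]
So $E_*(V^Q_i,W^Q_{i-1})$ is the direct sum of $E_*(W^Q_i,W^Q_{i-1})$ and $E_*(C_i,D_i)$. The first summand dies on passing from $i$ to $i+1$. Hence
\begin{equation}\label{E: J}
J^Q_i(V,W)=\im\bigl(E_i(C_i,D_i)\to E_i(C_{i+1},D_{i+1})\bigr).
\end{equation}
The right side is unchanged if we replace $V$ by $O$, or $Q$ by $Q_{i+1}$. On the singular side, excision gives $I^Q_i(V,W)\cong I^Q_i(O,\Lambda)$. So we need only compare the groups of $(O,\Lambda)$.

Suppose that $\Lambda$ is empty. Then \eqref{E: J} is $E_i(\pt)$ if $Q_i\ne\emptyset$, and zero otherwise. The same is true of $I^Q_i(\sigma)$, since $S_i^Q\sigma$ and $S^Q_{i+1}\sigma$ are consecutive skeleta of the singular complex of a cell, and the first is nonempty exactly when $Q_i$ is.

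Suppose that $\Lambda$ is nonempty. If $Q_i\neq\emptyset$, then $D_{i+1}\ne\emptyset$, so the boundary map is injective on $E_i(C_{i+1},D_{i+1})$. Also, the boundary map takes $E_i(C_i,D_i)$ onto the kernel of the augmentation of $E_{i-1}(D_i)$. It therefore identifies \eqref{E: J} with
\[
\im\bigl(\tilde J^{Q_i}_{i-1}(\Lambda)\to\tilde J^{Q_{i+1}}_{i-1}(\Lambda)\bigr).
\]
This also holds if $Q_i=\emptyset$, when both groups vanish. The pair $(O,\Lambda)$ is $\sigma\times(cL,cL-v)$, where $L$ is the link of $\sigma$. So Proposition \ref{P: cone} gives the same formula with $I$ in place of $J$, through the same maps. The inductive hypothesis for $\Lambda$ completes the proof of the isomorphism.

The last statement follows from Theorem \ref{T: invariance}.
\end{proof}

\subsection{Invariant conditions are multiperversities}\label{S: converse}

In this section $E=H$ is ordinary integral homology. By a \emph{polyhedral CS set} we mean a CS set that is a finite simplicial complex filtered by subcomplexes. Its filtration is a coarsening of the skeletal filtration of the same formal dimension. Call an incidence condition $Q$ \emph{invariant} if this coarsening induces an isomorphism on $I^QH_*$ for every polyhedral CS set. Multiperversities are invariant by Theorem \ref{T: invariance}.

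\begin{theorem}\label{T: converse}
Let $Q$ be an invariant incidence condition, and let $n\geq0$. There is a multiperversity $M$ such that, on every polyhedral CS set $X$ of formal dimension $n$, all $M$-allowable simplices are $Q$-allowable and
\[
I^MH_*(X)\to I^QH_*(X)
\]
is an isomorphism.
\end{theorem}
\begin{proof}
There are finitely many perversities that are constant on $[n,\infty)$. Let $M$ consist of those $p$ among them such that, for every $l$, some $q\in Q$ satisfies $p\le q$ on $[0,l]$. Then $M$-allowable simplices are $Q$-allowable in every filtered space. By finiteness, there is an $m>n$ such that the condition for $l=m$ already implies $p\in M$.

Let $Y=X\times S^m$ with the product filtration, in which all codimensions are at most $n$. Triangulate $Y$ compatibly with this filtration by a complex $K$, and give $K$ the skeletal filtration of formal dimension $n+m$.

Let $j\ge m$, and let $\tau$ be a $j$-simplex of the barycentric subdivision that is $(q,j)$-allowable in $K$ for some $q\in Q$. We claim that $\tau$ is $(M,j)$-allowable in $Y$. Let $c_0>\dots>c_j\ge0$ be the codimensions in $K$ of its vertices, and define
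\[
r(k)=k-\#\{a:\ c_a<k\}.
\]
This is a perversity. For $k\le c_0$, the simplex $\tau$ meets the codimension $k$ skeleton of $K$ in a face of dimension exactly $j-k+r(k)$. For $k>c_0$ it does not meet that skeleton. So $\tau$ is $(r,j)$-allowable in $K$, hence in $Y$. Moreover $r\le q$ on $[0,c_0]$, and $c_0\ge j\ge m$.

Put $p(k)=r(\min(k,n))$. Since $r$ is nondecreasing, $p\le r\le q$ on $[0,m]$, so $p\in M$. Since $p=r$ on $[0,n]$, the simplex $\tau$ is $(p,j)$-allowable in $Y$. This proves the claim.

Write $J^Q_j(K)$ for the simplicial group in Theorem \ref{T: simplicial}. It consists of allowable $j$-cycles modulo boundaries of allowable $(j+1)$-chains. By the claim, for $j\ge m$ the inclusions of chains induce maps
\[
J^M_j(K)\xrightarrow{\ a\ }J^Q_j(K)\xrightarrow{\ b\ }I^MH_j(Y)\xrightarrow{\ e\ }I^QH_j(Y).
\]
The composite $ba$ is an isomorphism by Theorems \ref{T: simplicial} and \ref{T: invariance}. The composite $eb$ is an isomorphism by Theorem \ref{T: simplicial} and the invariance of $Q$. So $b$ is both surjective and injective, and therefore $e$ is an isomorphism.

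Finally, Mayer--Vietoris and homotopy invariance give a splitting
\[
I^QH_{i+m}(X\times S^m)\cong I^QH_{i+m}(X)\oplus I^QH_i(X).
\]
There is a compatible splitting for $M$. For every $i\ge0$, the map $I^MH_i(X)\to I^QH_i(X)$ is thus a direct summand of the isomorphism $e$ in degree $i+m$. It is therefore an isomorphism.
\end{proof}

\end{document}
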